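# Parameter-free Accelerated Conditional Gradients with a Geometric Burn-in

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditional gradient (CG) methods access a polytope only through linear minimization. For smooth strongly convex objectives, the parameter-free method PF-LaCG reaches the accelerated rate, up to logarithmic factors, after a burn-in phase. It requires strict complementarity, and its burn-in bound can be arbitrarily large on a fixed polytope. We give a parameter-free algorithm that removes the assumption and the extra factors, and whose burn-in is controlled by geometry alone. Let $\kappa$ be the condition number and $\Lambda$ the logarithm of the relative accuracy. The algorithm makes $O(\sqrt\kappa\,\Lambda)$ gradient queries, with no burn-in, and $O\big(\sqrt\kappa\,\Lambda+n\min\{\Lambda,(d^*+1)\log(2D/\delta)\}\big)$ queries in total. Here $n$, $D$ and $\delta$ are the dimension, diameter and pyramidal width of the polytope, and $d^*$ is the dimension of the optimal face. A lower bound shows that the second term is optimal up to the factor $d^*+1$.

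## 1 Introduction

Conditional gradient methods (Frank and Wolfe, 1956) are used when linear optimization over the feasible set is much cheaper than projection. We study the problem

$$\min_{x\in\mathcal X} f(x),\tag{P}$$

where $\mathcal X\subseteq\mathbb R^n$ is a polytope and $f$ is $L$-smooth and $m$-strongly convex on $\mathcal X$. We write $\kappa=L/m$. The problem is accessed through two oracles.

**Oracle 1.1 (First Order Oracle, FOO).** On input $x\in\mathcal X$, it returns $f(x)$ and $\nabla f(x)$.

**Oracle 1.2 (Linear Minimization Oracle, LMO).** On input $y\in\mathbb R^n$, it returns a vertex of $\mathcal X$ minimizing $\langle y,\cdot\rangle$.

The accelerated rate $\sqrt\kappa\log(1/\epsilon)$ cannot hold for the number of LMO calls without a dimension-dependent overhead (Jaggi, 2013; Lan, 2013). Diakonikolas et al. (2020) showed that it holds after a burn-in phase. Carderera et al. (2021) removed the need to know $L$ and $m$. Under strict complementarity, their algorithm PF-LaCG makes

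$$O\Big(\min\Big\{\kappa\tfrac{D^2}{\delta^2}\log\tfrac1\epsilon,\ \ K_0+\sqrt\kappa\,\log\kappa\,\log\tfrac{LD}{m\delta}\,\log\tfrac{LD}{\epsilon}\Big\}\Big)\tag{1.1}$$

queries, where we suppress the initial gap. The burn-in $K_0$ is $\kappa D^2/\delta^2$ times a logarithm that diverges as the complementarity margin or the "critical strong Wolfe gap" tends to zero. Both can be arbitrarily small for well-conditioned objectives on a square.

We show that neither quantity is needed. Throughout, $x_0\in\mathcal X$ is the starting point, $\epsilon$ is the target accuracy, and

$$G=LD^2+\|\nabla f(x_0)\|D,\qquad \Lambda=\log_2(2n+G/\epsilon).$$

### 1.1 Contributions and Further Related Work

**Global acceleration at an additive cost.** For any compact convex set, we give a parameter-free method that makes $O(\sqrt\kappa\,\Lambda)$ FOO calls, all at feasible points, and $O((n+\sqrt\kappa)\Lambda)$ LMO calls (Theorem 3.4).

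Conditional gradient sliding (Lan and Zhou, 2016) and its adaptive version (Takahashi, 2026) have this FOO count when $L$ and $m$ are known, but use $O(LD^2/\epsilon)$ LMO calls. One can instead solve each projection of an accelerated method by away steps (Lacoste-Julien and Jaggi, 2015) or by cutting planes (Lee et al., 2015). This multiplies $\sqrt\kappa$ by at least $D^2/\delta^2$ or $n$ in the LMO bound. Garber (2025) reduces the overhead under complementarity conditions, for objectives that need not be strongly convex. To our knowledge, the sum $n+\sqrt\kappa$ together with the accelerated FOO count is new, even for known parameters.

**A burn-in that depends only on geometry.** On polytopes, our algorithm PF-BaCG (Parameter-Free Barrier-accelerated CG) keeps the FOO count and makes

$$O\big(\sqrt\kappa\,\Lambda+n\min\{\Lambda,\ (d^*+1)\log(2D/\delta)\}\big)\tag{1.2}$$

queries in total (Theorem 3.7). Compared with (1.1), strict complementarity and the two extra logarithmic factors are gone. The burn-in is $O(n^2\log(2D/\delta))$ for every objective. The recent parameter-free method of Garber (2026) also adapts to $d^*$ without strict complementarity. Its bound has no explicit factor $n$, but it is linear in $\kappa$ and uses linear minimization over faces of a polytope in standard form.

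**A lower bound.** At accuracies below the dimension threshold, deterministic algorithms need $\Omega(n\min\{\Lambda,\log(D/\delta)\})$ LMO calls, even when $\kappa=1$ and $d^*=0$ (Theorem 4.1).

**Origin of the techniques.**

- Dong et al. (2022) refine a barrier for an inner approximation and count oracle calls by its decrease.
- Our barrier is a conic form of the inscribed ellipsoid of Tarasov et al. (1988).
- Our gradient correction is a variant of optimistic acceleration (Joulani et al., 2020).
- Restarts driven by observed decrease appear in Alamo et al. (2019). Lan et al. (2023) obtain optimal parameter-free rates with projections.
- Our local feasible sets are essentially those of Garber and Hazan (2016).
- Counting scales by dimension is in the spirit of Dadush et al. (2022).
- The lower bound adapts the resisting oracle of Nemirovski and Yudin (1983).

### 1.2 Outline

Section 2 fixes notation. Section 3 presents the algorithms and the main theorem, Section 4 the lower bound, and Section 5 what remains open. All proofs are in the appendix.

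## 2 Notation and Preliminaries

Norms are Euclidean unless marked otherwise. Let $x^*$ be the solution of (P), let $f^*=f(x^*)$, and let $d^*$ be the dimension of the minimal face $\mathcal F(x^*)$ containing $x^*$. Let $V$ be the vertex set of $\mathcal X$. The pyramidal width equals the facial distance (Peña and Rodríguez, 2019):

$$\delta=\min\{\operatorname{dist}(\mathcal F,\operatorname{co}(V\setminus\mathcal F)):\ \mathcal F\text{ a nonempty proper face of }\mathcal X\}.$$

A *weight vector* is a probability vector $\lambda$ on $V$. We write $x(\lambda)=\sum_v\lambda_vv$ and $\operatorname{tv}(\lambda,\lambda')=\frac12\|\lambda-\lambda'\|_1$.

**Measures of optimality.** The *Frank-Wolfe gap* of $x$ over a set $\mathcal C$ is $\max_{z\in\mathcal C}\langle\nabla f(x),x-z\rangle$. The *strong Wolfe gap* of $\lambda$ is

$$w(\lambda)=\max_{v\in\operatorname{supp}\lambda,\ z\in\mathcal X}\langle\nabla f(x(\lambda)),v-z\rangle\ \ge\ f(x(\lambda))-f^*.$$

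**Lemma 2.1.**

(a) For every $\lambda$ there is $\lambda^*$ with $x(\lambda^*)=x^*$ and $\operatorname{tv}(\lambda,\lambda^*)\le w(\lambda)/(m\delta^2)$. Moreover, $f(x(\lambda))-f^*\le w(\lambda)^2/(m\delta^2)$.

(b) $\dim\mathcal X\le16D^2/\delta^2$.

Part (a) is standard. Part (b), with an unspecified constant, was conjectured by Peña and Wirth (2026); see also Deza et al. (2026). We include a proof and claim no priority for it.

The following procedure converts a small primal gap into a small strong Wolfe gap. $\mathrm{Clean}(\lambda,t)$ computes $g=\nabla f(x(\lambda))$ and $v=\mathrm{LMO}(g)$. It then moves to $v$ the weight of every vertex $s$ with $\langle g,s-v\rangle>t/2$.

**Lemma 2.2.** If $f(x(\lambda))-f^*<t^2/(8LD^2)$, then $\mathrm{Clean}(\lambda,t)$ moves weight at most $t/(2LD^2)$, and its output has strong Wolfe gap at most $t$.

### 2.1 Assumptions

We assume nothing about complementarity or the location of $x^*$. We take $\mathcal X$ to be full-dimensional. Otherwise, $2n+1$ LMO calls find its affine hull; we then work there and project all gradients. The same convention applies to every convex set below.

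Only oracle queries are counted. Between queries we solve convex programs built explicitly from the returned vertices, and we assume that they are solved exactly.

We use the following form of the Baillon-Haddad theorem (Wachsmuth and Wachsmuth, 2023). If $f$ is convex with $L$-Lipschitz gradient on an open convex set, then for all $x,x'$ in that set,

$$\|\nabla f(x)-\nabla f(x')\|^2\le L\langle\nabla f(x)-\nabla f(x'),x-x'\rangle.\tag{2.1}$$

## 3 Parameter-Free Acceleration

### 3.1 Overview of Main Technical Ideas

We never project onto $\mathcal X$. Instead, we run an accelerated method on $f$ plus a barrier for the convex hull of the points discovered so far. One LMO call tests whether the current barrier gradient is valid for the whole feasible set. If it is not, the returned point enlarges the hull and lowers the barrier by a constant.

The difficulty is that a full accelerated step may be long in the geometry of the barrier. A decrease at the trial point then says nothing about the current point. We therefore split each step into implicit moves, each with barrier Bregman divergence at most a constant. A failed test lowers the barrier at the current point, and a passed test on a shortened move lowers the Lyapunov function by the same amount. So one potential pays for all but one LMO call per gradient. This gives the sum $n+\sqrt\kappa$.

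To bound the burn-in, we first try each scale of accuracy using only the current support, which needs almost no LMO calls. When this fails and new vertices are needed, they supply a new direction in $\mathcal F(x^*)$ that stays available at all finer scales. A packing argument limits how often this can happen.

### 3.2 A Barrier for the Discovered Points

In this subsection and the next, $\mathcal C$ is any compact convex set with an LMO on which $f$ is $L$-smooth and $m$-strongly convex. Put $\nu=\dim\mathcal C+1$, $\hat x=(1,x)\in\mathbb R^\nu$, and $c=0.03$.

Let $\mathcal S\subseteq\mathcal C$ be finite and affinely spanning. A pair $(y,Q)$ with $Q\succ0$ is *$\mathcal S$-feasible* if $\langle y,\hat s\rangle\ge(\hat s^\top Q\hat s)^{1/2}$ for all $s\in\mathcal S$. Its *minorant* and the barrier are

$$\psi(x)=\tfrac12\log\det Q-\langle y,\hat x\rangle,\qquad \phi_{\mathcal S}(x)=\sup\{\psi(x):(y,Q)\text{ is }\mathcal S\text{-feasible}\}.$$

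Evaluating $\phi_{\mathcal S}$ is a convex program in $(y,Q^{1/2})$.

**Lemma 3.1.**

(a) The function $\phi_{\mathcal S}$ is closed and convex, with domain $\operatorname{int}\operatorname{co}\mathcal S$. There the optimal pair is unique and $\phi_{\mathcal S}$ is continuously differentiable.

(b) Let $(y,Q)$ be $\mathcal S$-feasible with $\psi(x)\ge\phi_{\mathcal S}(x)-c$. If $\langle y,\hat s\rangle\le0$, then $\phi_{\mathcal S\cup\{s\}}(x)\le\phi_{\mathcal S}(x)-c$.

(c) Let $(y,Q)$ be $\mathcal S$-feasible with $\langle y,\hat z\rangle\ge0$. For $\rho\in[0,\frac12]$ we have $\psi((1-\rho)x+\rho z)\le\phi_{\mathcal S}(x)+2\nu\rho$.

### 3.3 Parameter-free Barrier-based Acceleration

A move of length $\alpha$ from the state $(A,x,v)$ is the solution $(x',p)$ of

$$(A+\alpha)x'=Ax+\alpha p,\qquad p=v-a\big(g+\mu\nabla\phi_{\mathcal S}(x')\big).\tag{3.1}$$

Equivalently, $x'$ is the proximal point of $\frac{\alpha a\mu}{A+\alpha}\phi_{\mathcal S}$ at $x+\frac{\alpha}{A+\alpha}(v-ag-x)$. So $x'$ lies in $\operatorname{int}\operatorname{co}\mathcal S$, depends continuously on $\alpha$, and tends to $x$ as $\alpha\to0$.

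Let $(y,Q)$ be the optimal pair at $x'$, with minorant $\psi$, and put $e(\alpha)=\phi_{\mathcal S}(x)-\psi(x)$. By Lemma 3.1(a), $e$ is continuous and $e(0+)=0$.

**Algorithm 1: $\mathrm{Epoch}(x,\mathcal S,\tau,N,\hat L)$.** Set $\mu=\tau/\nu$, $a=N/(10\hat L)$, $A=Na$ and $v=x$. Perform the following *outer step* $3N$ times, then return $(x,\mathcal S)$.

1. Set $x_{\rm old}=x$, $g=\nabla f(x)$ and $b=0$.
2. While $b<a$ and fewer than $\lceil4\nu/c\rceil$ calls have been charged in this epoch:
   - Take $\alpha=a-b$ if $e(a-b)\le c$. Otherwise take $\alpha<a-b$ with $e(\alpha)=c$.
   - Call the LMO to find $s\in\mathcal C$ minimizing $\langle y,\hat s\rangle$.
   - If $\langle y,\hat s\rangle<0$, add $s$ to $\mathcal S$ (a *cut*). Otherwise *move*: $x\leftarrow x'$, $v\leftarrow v+\frac\alpha a(p-v)$, $A\leftarrow A+\alpha$, $b\leftarrow b+\alpha$.
   - *Charge* the call if it gave a cut or if $e(\alpha)=c$.
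3. Set $\Delta=\nabla f(x)-g$. If $\|\Delta\|^2>\hat L\langle\Delta,x-x_{\rm old}\rangle$, *abort*. Otherwise set $v\leftarrow v-2b\Delta$.

The *decrease* of an epoch is the initial value of $f(x)+\mu\phi_{\mathcal S}(x)$ minus its final value. Let $x^*_{\mathcal C}$ minimize $f$ over $\mathcal C$, and put $h(x)=f(x)-f(x^*_{\mathcal C})$.

**Lemma 3.2.** Let $\hat L\le2L$. An epoch started at $x$ makes $O(N)$ FOO calls and $O(N+\nu)$ LMO calls, and it aborts only if $\hat L<L$. Suppose that it does not abort, that its decrease is less than $\tau$, and that $L\|x-x^*_{\mathcal C}\|^2\le2\kappa'h(x)$. Then

$$h(x)\le100\,\tau\max\{1,\kappa'/N^2\}.$$

The starting simplex must be adapted to the linear part of $f$, which can be very large. Given $z_0\in\mathcal C$ and $\epsilon>0$, let $g_0=\nabla f(z_0)$ and $s_0=\mathrm{LMO}(g_0)$. Let $D_{\mathcal C}$ be the diameter of $\mathcal C$, and put

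$$\omega(z)=1+\tfrac2\epsilon\langle g_0,z-s_0\rangle,\qquad \Gamma=\log(1+\|g_0\|D_{\mathcal C}/\epsilon).$$

**Lemma 3.3.** With $O(\nu\log(2+\Gamma))$ LMO calls one can find a set $\mathcal S_0$ of LMO outputs and a point $\bar x\in\operatorname{int}\operatorname{co}\mathcal S_0$ with $\omega(\bar x)\le2$ such that

$$\phi_{\mathcal S}(x)\ge\phi_{\mathcal S_0}(\bar x)-\nu\log\big(2\nu^{3/2}\omega(x)\big)$$

for all finite $\mathcal S$ with $\mathcal S_0\subseteq\mathcal S\subseteq\mathcal C$ and all $x\in\mathcal C$.

**Algorithm 2: $\mathrm{Solve}(\mathcal C,z_0,\epsilon)$.** Set $(x,\mathcal S)=(\bar x,\mathcal S_0)$, and let $\tau$ be the Frank-Wolfe gap of $x$. If $\tau\le\epsilon$, return $x$. Otherwise set $N=1$, $f_{\rm ref}=f(x)$ and $\hat L=\|\nabla f(x)-g_0\|/\|x-z_0\|$.

Repeatedly run $\mathrm{Epoch}(x,\mathcal S,\tau,N,\hat L)$, call its output $(x^+,\mathcal S^+)$, and apply the first rule that fits.

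1. If the epoch aborted, double $\hat L$.
2. If its decrease is less than $\tau$, compute the Frank-Wolfe gap of $x$. Return $x$ if the gap is at most $\epsilon$. Otherwise set $f_{\rm ref}\leftarrow f(x)$ and $\tau\leftarrow\tau/2$.
3. If $f(x^+)<f_{\rm ref}-200\tau$, set $N\leftarrow2N$ and $\tau\leftarrow4\tau$.
4. Otherwise set $(x,\mathcal S)\leftarrow(x^+,\mathcal S^+)$.

A *round* is one pass through this loop, or a block of $\nu$ LMO calls in the initialization.

**Theorem 3.4.** There is an absolute constant $C_0$ such that, for every compact convex $\mathcal C\subseteq\mathbb R^n$, Solve stops within

$$C_0\log\big(2n+LD_{\mathcal C}^2/\epsilon+\Gamma\big)$$

rounds. Each round makes $O(\sqrt\kappa)$ FOO calls, all in $\mathcal C$, and $O(n+\sqrt\kappa)$ LMO calls. The output is a convex combination of LMO outputs with Frank-Wolfe gap at most $\epsilon$.

### 3.4 Localization and the Burn-in Phase

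We apply Solve to the sets

$$\mathcal P_\gamma(\lambda)=\{x(\lambda'):\operatorname{tv}(\lambda,\lambda')\le\gamma\},\qquad \mathcal Q_\gamma(\lambda)=\{x(\lambda'):\operatorname{tv}(\lambda,\lambda')\le\gamma,\ \operatorname{supp}\lambda'\subseteq\operatorname{supp}\lambda\}.$$

Both have diameter at most $2\gamma D$. To minimize a linear function over either set, move the worst $\min\{\gamma,1\}$ units of weight to the best admissible vertex. This takes one LMO call for $\mathcal P_\gamma$ and none for $\mathcal Q_\gamma$. It also supplies a weight vector for the output of Solve.

The algorithm keeps a weight vector $\lambda$, a bound $w\ge w(\lambda)$, a fixed scale $H$, and an integer $M$ that is squared whenever it proves too small. We always write $\gamma=Mw/H$.

$\mathrm{Attempt}(\mathcal C,t)$ runs $\mathrm{Solve}(\mathcal C,x(\lambda),t^2/(MH))$ for at most $30C_0\log M$ rounds and applies $\mathrm{Clean}(\cdot,t)$ to the result, obtaining $\lambda^+$. It *succeeds* if Solve stopped in time, Clean moved weight at most $\gamma$, and $w(\lambda^+)\le t$.

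We call $\lambda^+$ *redundant* if some weight vector $\lambda'$ supported on $\operatorname{supp}\lambda\cap\operatorname{supp}\lambda^+$ satisfies

$$\operatorname{tv}(\lambda,\lambda')\le M^3\gamma,\qquad\|x(\lambda')-x(\lambda^+)\|\le\gamma\hat D/M^3,\tag{3.2}$$

where $\hat D$ is an estimate of $D$ defined below. This test needs no queries.

**Algorithm 3: PF-BaCG$(x_0,\epsilon)$.** Let $v=\mathrm{LMO}(\nabla f(x_0))$, let $\lambda$ be the unit weight on $v$, and set $w=w(\lambda)$. If $w\le\epsilon$, return $\lambda$. Otherwise set

$$v'=\mathrm{LMO}(\nabla f(v)),\qquad H=\max\{w,\langle\nabla f(v)-\nabla f(v'),v-v'\rangle\},\qquad M=100n.$$

Let $\hat D$ be the largest width of $\mathcal X$ along a coordinate direction. While $w>\epsilon$, perform one *stage*:

1. (*Inner attempt.*) If $\mathrm{Attempt}(\mathcal Q_{M^3\gamma}(\lambda),w/M)$ succeeds, set $\lambda\leftarrow\lambda^+$ and $w\leftarrow w/M$.
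2. (*Outer attempt.*) Otherwise run $\mathrm{Attempt}(\mathcal P_\gamma(\lambda),w/M^9)$. If it succeeds, and either $w/M^9\le\epsilon$ or $\lambda^+$ is not redundant, set $\lambda\leftarrow\lambda^+$ and $w\leftarrow w/M^9$.
3. If neither update was made, set $M\leftarrow M^2$.

Return $\lambda$.

**Lemma 3.5.** Step 3 is never executed when

$$M\ge M^*:=\max\big\{\Lambda,\ 16\min\{\kappa D^2/\delta^2,\ LD^2/\epsilon\}\big\}.$$

**Lemma 3.6.** The sum of $\log M$ over all outer attempts is $O\big((d^*+1)\log(2n\Lambda\kappa D/\delta)\big)$.

These lemmas give the main result.

**Theorem 3.7.** Let $f$ be $L$-smooth and $m$-strongly convex on a polytope $\mathcal X$, and let $\epsilon>0$. Given only $x_0$ and $\epsilon$, PF-BaCG returns $\lambda$ with $w(\lambda)\le\epsilon$. It makes

$$O(\sqrt\kappa\,\Lambda)\ \text{ FOO calls},\qquad O\Big(\Lambda+(n+\sqrt\kappa)\min\Big\{\Lambda,\ (d^*+1)\log\frac{2\kappa D}\delta\Big\}\Big)\ \text{ LMO calls}.$$

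The total number of queries is

$$O\Big(\sqrt\kappa\,\Lambda+n\min\Big\{\Lambda,\ (d^*+1)\log\frac{2D}\delta\Big\}\Big).$$

**Remark 3.8.** By Lemma 2.1(b), the total is always $O((\sqrt\kappa+D^2/\delta^2)\Lambda)$. This replaces the product in the first branch of (1.1) by a sum. The two burn-in terms are not ordered on every instance: $K_0$ can be smaller when $d^*$ is large and the problem is far from degenerate. Alternating the queries of the two algorithms gives the smaller bound, up to a factor of two.

## 4 Lower Bound

**Theorem 4.1.** Let $n$ be even, let $q\ge1$ be an integer, let $f(x)=\frac12\|x\|^2$, and let $0<\epsilon<27^{-2q}/(2n)$. Consider a deterministic algorithm that returns a feasible point with primal gap at most $\epsilon$ for every polytope in $\mathbb R^n$ with $D/\delta\le108\sqrt n\,9^{6q}$. On some such polytope, with $D\le3$ and $d^*=0$, it makes at least $nq/2$ LMO calls.

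Now let $\epsilon$ be at most a small constant times $n^{-2}$, and let $\bar\Delta$ be at least a large constant times $n$. Taking $q$ as large as possible shows that polytopes with $D/\delta\le\bar\Delta$ require $\Omega(n\min\{\Lambda,\log\bar\Delta\})$ LMO calls.

Hence the global LMO bound $O(n\Lambda)$, which we attain for $\kappa\le n^2$, is optimal in the worst case over polytopes. The burn-in in (1.2) is optimal when $d^*$ is bounded.

## 5 Discussion

Acceleration with a linear minimization oracle needs no nondegeneracy assumption and no knowledge of the parameters. The gradient count is that of projection-based acceleration from the start, and the geometry of the polytope adds a term that does not grow with the accuracy.

Three questions remain open.

- We do not know whether the factor $d^*+1$ in the burn-in is necessary.
- For $\kappa>n^2$, we do not claim that the LMO count is optimal.
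- Our results concern oracle complexity. The determinant maximization in each move is more expensive than the simplex projections of PF-LaCG. We have not analyzed inexact solutions of these subproblems or run experiments.

# Appendix

**Outline.** Appendix A proves the preliminary lemmas. Appendix B analyzes the barrier method, Appendix C proves the main theorem, and Appendix D proves the lower bound.

## A Polytope Geometry

**Proof of Lemma 2.1(a).** Let $x=x(\lambda)$. Choose a representation $\lambda^*$ of $x^*$ minimizing $\gamma=\operatorname{tv}(\lambda,\lambda^*)$, and assume $\gamma>0$. Write $x^*-x=\gamma(p-q)$, where $p$ and $q$ are the weighted means of the vertices that gain and lose weight.

Let $\mathcal F$ be the minimal face containing $p$. Every vertex of $\mathcal F$ has positive weight in some representation of $p$. If a vertex that loses weight lay in $\mathcal F$, we could therefore cancel some weight and reduce $\gamma$. Hence $q\in\operatorname{co}(V\setminus\mathcal F)$, so $\|x-x^*\|\ge\gamma\delta$. It follows that

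$$m\delta^2\gamma^2\le m\|x-x^*\|^2\le\langle\nabla f(x),x-x^*\rangle\le\gamma\,w(\lambda).$$

This bounds $\gamma$. The second claim follows from $f(x)-f^*\le\langle\nabla f(x),x-x^*\rangle$. ∎

**Proof of Lemma 2.1(b).** Fix a vertex $v_0$. We maintain two faces $\mathcal F\subseteq\mathcal F'$, initially $\{v_0\}$ and $\mathcal X$.

In step $i=1,\dots,n$, choose a face $\mathcal E$ between them with $\dim\mathcal E=\dim\mathcal F+1$, and a vertex $v_i\in\mathcal E\setminus\mathcal F$. Put $u_i=(v_i-v_0,D)$, and choose a sign $\varepsilon_i$ with $\langle\varepsilon_iu_i,\sum_{j<i}\varepsilon_ju_j\rangle\le0$. If $\varepsilon_i=-1$, replace $\mathcal F$ by $\mathcal E$. Otherwise replace $\mathcal F'$ by one of its facets that contains $\mathcal F$ but not $v_i$.

At the end $\mathcal F=\mathcal F'$, and $v_i\in\mathcal F$ exactly when $\varepsilon_i=-1$. Also $\|\sum_i\varepsilon_iu_i\|^2\le2nD^2$. By the definition of $\delta$, there are $\|y\|\le1$ and $\sigma\in[0,D]$ with $\varepsilon_i(\langle y,v_i-v_0\rangle-\sigma)\ge\delta/2$ for all $i$. (If $\mathcal F=\mathcal X$, take $y=0$ and $\sigma=\delta/2$.) Summing gives

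$$n\delta/2\le\Big\langle(y,-\sigma/D),\sum_i\varepsilon_iu_i\Big\rangle\le2\sqrt n\,D.\qquad∎$$

**Proof of Lemma 2.2.** Let $\rho$ be the weight moved. If $\rho\ge t/(2LD^2)$, moving only $t/(2LD^2)$ of it lowers $f$ by at least $t^2/(4LD^2)-t^2/(8LD^2)$. This contradicts the hypothesis. So $\rho<t/(2LD^2)$, and the gradient changes by at most $L\rho D$. The new strong Wolfe gap is at most $t/2+L\rho D^2\le t$. ∎

## B Acceleration Analysis

### B.1 Proof of Lemma 3.1

A change of basis in $\mathbb R^\nu$ adds the same constant to all minorants. Given two $\mathcal S$-feasible pairs $(y,Q)$ and $(y',Q')$, we may therefore assume $Q=B^2$ and $Q'=B^{-2}$ with $B=\operatorname{diag}(b_i)\succ0$. Put $\bar y=(y+y')/2$ and $d=(y'-y)/2$. For $s\in\mathcal S$,

$$\langle\bar y,\hat s\rangle^2=\langle y,\hat s\rangle\langle y',\hat s\rangle+\langle d,\hat s\rangle^2\ge\|B\hat s\|\|B^{-1}\hat s\|+\langle d,\hat s\rangle^2\ge\|\hat s\|^2+\langle d,\hat s\rangle^2.$$

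So $(\bar y,I+dd^\top)$ is feasible. By the triangle inequality, so is $(\bar y,\frac14(B+B^{-1})^2)$. Hence

$$\phi_{\mathcal S}\ge\frac{\psi+\psi'}2+\max\Big\{\frac12\log(1+\|d\|^2),\ \sum_i\log\frac{b_i+b_i^{-1}}2\Big\}.\tag{B.1}$$

(a) As a supremum of affine functions, $\phi_{\mathcal S}$ is closed and convex.

If $x\notin\operatorname{int}\operatorname{co}\mathcal S$, there is $y_0\ne0$ with $\langle y_0,\hat s\rangle\ge0\ge\langle y_0,\hat x\rangle$ for all $s\in\mathcal S$. The feasible pairs $(y+ty_0,Q+t^2y_0y_0^\top)$ show that $\phi_{\mathcal S}(x)=\infty$.

If $x$ is interior, feasibility gives $\langle y,\hat x\rangle\ge c_1\|y\|$ and $Q\preceq c_2\|y\|^2I$, with positive constants that are locally uniform in $x$. So the supremum is attained, locally on a fixed compact set. The maximizer is unique by (B.1). Danskin's theorem gives differentiability, and the gradient of a differentiable convex function is continuous.

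(b) Let $(y',Q')$ be any $(\mathcal S\cup\{s\})$-feasible pair. Then $2\langle d,\hat s\rangle\ge\|B^{-1}\hat s\|\ge\|\hat s\|/\max_ib_i$. So either $\max_ib_i>2$ or $\|d\|\ge1/4$. The maximum in (B.1) is therefore at least $\min\{\log\frac54,\frac12\log\frac{17}{16}\}>c$. Thus

$$\psi'(x)\le2\phi_{\mathcal S}(x)-\psi(x)-2c\le\phi_{\mathcal S}(x)-c.$$

(c) The pair $((1-\rho)y,(1-\rho)^2Q)$ is feasible. Hence

$$\psi((1-\rho)x+\rho z)\le\tfrac12\log\det Q-(1-\rho)\langle y,\hat x\rangle\le\phi_{\mathcal S}(x)-\nu\log(1-\rho),$$

and $-\log(1-\rho)\le2\rho$. ∎

### B.2 Proof of Lemma 3.2

An uncharged call completes an outer step, which gives the query counts. The statement about aborting follows from (2.1). Assume from now on that the epoch does not abort.

In this proof, $x_t$, $\mathcal S_t$ and $A_t$ are the values after $t$ outer steps, and $g_t=\nabla f(x_t)$. Let $b_t$ be the final value of $b$ in the step from $x_t$ to $x_{t+1}$. The sequence $b_t$ is nonincreasing and bounded by $a$. Also $A_0=Na=10\hat La^2$, and always $A_0\le A\le4A_0$.

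Fix $\rho\in[0,\frac12]$, and put

$$u=(1-\rho)x_0+\rho x^*_{\mathcal C},\qquad\bar\phi=\phi_{\mathcal S_0}(x_0)+2\nu\rho,\qquad E=\mu A\big(\phi_{\mathcal S}(x)-\bar\phi\big)+\tfrac12\|v-u\|^2.$$

*Cuts.* By Lemma 3.1(b), a cut lowers $E$ by at least $c\mu A_0$.

*Moves.* In a move, $\langle y,\hat z\rangle\ge0$ on $\mathcal C$. The pair is also $\mathcal S_0$-feasible, so $\psi(u)\le\bar\phi$ by Lemma 3.1(c). Since $\psi$ is affine, (3.1) gives $(A+\alpha)\psi(x')=A\psi(x)+\alpha\psi(p)$. Therefore

$$(A+\alpha)\big(\phi_{\mathcal S}(x')-\bar\phi\big)-A\big(\phi_{\mathcal S}(x)-\bar\phi\big)\le\alpha\langle\nabla\psi,p-u\rangle-A\,e(\alpha).$$

Put $\xi=g+\mu\nabla\psi=(v-p)/a$. The new value of $v$ is $v-\alpha\xi$. Since $\alpha\le a$, the term $\frac12\|v-u\|^2$ changes by

$$-\alpha\langle\xi,p-u\rangle-\alpha a\|\xi\|^2+\tfrac{\alpha^2}2\|\xi\|^2\le-\alpha\langle\xi,p-u\rangle-\tfrac\alpha{2a}\|p-v\|^2.$$

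So a move changes $E$ by at most

$$-\alpha\langle g,p-u\rangle-\mu A_0e(\alpha)-\tfrac\alpha{2a}\|p-v\|^2.$$

*The correction.* Summing over the moves of one outer step, define

$$U=\sum\tfrac\alpha a\|p-v\|^2,\qquad z_t=\sum\alpha(p-u)=A_t(x_{t+1}-x_t)+b_t(x_{t+1}-u).$$

Let $v^+$ be the value of $v$ just before step 3 of Algorithm 1. By Cauchy-Schwarz, $\sum\frac\alpha a\|p-v\|\le\sqrt U$. So every intermediate $v$ is within $\sqrt U$ of $v^+$, and $\|\sum\alpha(p-v^+)\|\le2a\sqrt U$. Step 3 therefore changes $E$ by

$$\begin{aligned}-2b_t\langle\Delta,v^+-u\rangle+2b_t^2\|\Delta\|^2&\le-2\langle\Delta,z_t\rangle+4a\|\Delta\|\sqrt U+2a^2\|\Delta\|^2\\&\le-2\langle\Delta,z_t\rangle+\tfrac U2+10a^2\|\Delta\|^2.\end{aligned}$$

If $k_t$ calls are charged in this outer step, we obtain

$$E_{t+1}-E_t+\langle g_{t+1}+\Delta,z_t\rangle\le10a^2\|\Delta\|^2-c\mu A_0k_t.\tag{B.2}$$

*The objective.* Let $B_t=f(u)-f(x_t)-\langle g_t,u-x_t\rangle\ge0$. Convexity and the test in step 3 give

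$$\langle g_{t+1}+\Delta,x_{t+1}-x_t\rangle\ge f(x_{t+1})-f(x_t)+\|\Delta\|^2/\hat L.$$

Convexity and the identity

$$\langle\Delta,x_{t+1}-u\rangle=B_{t+1}-B_t+\big[f(x_{t+1})-f(x_t)-\langle g_t,x_{t+1}-x_t\rangle\big]$$

give

$$\langle g_{t+1}+\Delta,x_{t+1}-u\rangle\ge f(x_{t+1})-f(u)+B_{t+1}-B_t.$$

Multiply these two inequalities by $A_t$ and $b_t$, respectively, and insert them in (B.2). The terms in $\|\Delta\|^2$ drop out because $A_t/\hat L\ge10a^2$. Since $b_t$ is nonincreasing, $\sum_tb_t(B_{t+1}-B_t)\ge-aB_0$.

Let $F_0$ and $F^+$ be the initial and final values of $f+\mu\phi_{\mathcal S}$. Put $\bar F=f(u)+\mu\bar\phi$, and let $k$ be the total number of charged calls. Summing over $t$ gives

$$A(F^+-\bar F)+c\mu A_0k\le A_0(F_0-\bar F)+aB_0+\tfrac12\|x_0-u\|^2.\tag{B.3}$$

*Conclusion.* For $\rho=0$, (B.3) gives $F_0-F^+\ge c\mu k/4$. If the decrease is less than $\tau=\nu\mu$, then $k<4\nu/c$. So all outer steps were completed, and $A=4A_0$.

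Now take $\rho=\min\{\frac12,N^2/(22\kappa')\}$. Put $h=h(x_0)$ and $\eta=f(x_0)-f(u)\ge\rho h$. Since $f$ is nonincreasing along the segment from $x_0$ to $x^*_{\mathcal C}$,

$$f(u)\le f\big(x_0+\tfrac1N(u-x_0)\big)\le f(x_0)-\tfrac1N\langle g_0,x_0-u\rangle+\tfrac L{2N^2}\|x_0-u\|^2.$$

Hence

$$aB_0\le a\langle g_0,x_0-u\rangle\le A_0\big(\eta+\tfrac L{2N^2}\|x_0-u\|^2\big).$$

We also have $1/(2A_0)\le10L/N^2$ and $F_0-\bar F=\eta-2\rho\tau$. Dividing (B.3) by $A_0$ gives

$$4(F_0-F^+)\ge2\eta-6\rho\tau-\tfrac{11L}{N^2}\rho^2\|x_0-x^*_{\mathcal C}\|^2\ge\rho(h-6\tau).$$

Thus $h\le(6+4/\rho)\tau\le100\,\tau\max\{1,\kappa'/N^2\}$. ∎

### B.3 Proof of Lemma 3.3

For $i=1,\dots,\nu-1$, choose a unit vector $u_i$ orthogonal to $s_j-s_0$ for all $j<i$. Put $R_i(z)=|\langle u_i,z-s_0\rangle|/\omega(z)$. We find an LMO output $s_i$ with $R_i(s_i)\ge\frac12\max_{\mathcal C}R_i$ as follows.

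One call gives $\Omega=\max_{\mathcal C}\omega$. Two calls give $W=\max_{\mathcal C}|\langle u_i,z-s_0\rangle|$ and a point with $R_i\ge W/\Omega$. Note that $R_i\le W$ on $\mathcal C$. For any threshold $t$, minimizing $t\,\omega(z)\pm\langle u_i,z-s_0\rangle$ either finds a point with $R_i>t$ or shows that none exists. Bisection on $\log t$ finds $s_i$ in $O(\log(2+\log\Omega))=O(\log(2+\Gamma))$ calls.

Let $\mathcal S_0=\{s_0,\dots,s_{\nu-1}\}$. Let $\bar x$ have weight $1/(\nu\omega(s_j))$ on $s_j$ for $j\ge1$, and the remaining weight, which is at least $1/\nu$, on $s_0$. Then $\omega(\bar x)\le2$.

Use the coordinates $\hat z_0=\omega(z)$ and $\hat z_i=\langle u_i,z-s_0\rangle/R_i(s_i)$. The matrix with columns $\hat s_j$ is triangular with diagonal entries $\pm\omega(s_j)$, so this is a change of basis.

For an $\mathcal S_0$-feasible pair, put $t_j=\langle y,\hat s_j\rangle/\omega(s_j)$. Hadamard's inequality gives $\frac12\log\det Q\le\sum_j\log t_j$. Hence

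$$\psi(\bar x)\le\sum_j(\log t_j-t_j/\nu)\le\nu\log\nu-\nu.$$

On the other hand, $\|\hat z\|\le2\sqrt\nu\,\omega(z)$ on $\mathcal C$. So the pair $y=(1/\omega(x),0,\dots,0)$, $Q=I/(4\nu\omega(x)^2)$ is feasible for every $\mathcal S\subseteq\mathcal C$. It gives

$$\phi_{\mathcal S}(x)\ge-\nu\log\big(2\sqrt\nu\,\omega(x)\big)-1.$$

Subtracting the two bounds proves the lemma. ∎

### B.4 Proof of Theorem 3.4

In this proof write $D$ for $D_{\mathcal C}$, and assume that the loop is entered. Since $\omega(\bar x)\le2$, the initial value $\tau_0$ satisfies

$$\epsilon<\tau_0\le\epsilon/2+\|\nabla f(\bar x)-g_0\|D\le\epsilon/2+LD^2.$$

Put $r=2LD^2/\epsilon$. Then $r>1$, $\tau_0\le2LD^2$, and initially $L/r\le\hat L\le L$. So $\hat L\le2L$ throughout, and rule 1 is used $O(\log2r)$ times.

Let $\kappa'=\min\{\kappa,r^2\}$. If $x$ has Frank-Wolfe gap above $\epsilon$, a Frank-Wolfe step of size $1/r$ shows that $h(x)\ge LD^2/r^2$. Together with strong convexity, this gives $L\|x-x^*_{\mathcal C}\|^2\le2\kappa'h(x)$. So Lemma 3.2 applies at every use of rule 2 that does not return.

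We claim that always

$$f_{\rm ref}-f(x^*_{\mathcal C})\le200\,\tau\max\{1,\kappa'/N^2\}.\tag{B.4}$$

This holds initially. Rule 2 restores it by Lemma 3.2, and rule 3 does not decrease the right side.

By (B.4), rule 3 can occur only when $N^2<\kappa'$. So $N\le2\sqrt{\kappa'}$, which gives the cost of a round, and rule 3 is used $O(\log2r)$ times.

After $j$ uses of rule 2 we have $\tau=2^{-j}N^2\tau_0\le2^{-j}\cdot8r^2LD^2$. At a use that does not return, $LD^2/r^2\le h(x)\le100\tau r^2$. So rule 2 is used $O(\log2r)$ times.

For rule 4, put

$$\zeta=\frac{f(x)-f_{\rm ref}}\tau,\qquad\Psi=\frac{\phi_{\mathcal S}(x)}\nu+\zeta.$$

We always have $\zeta\ge-200$. Rule 4 lowers $\Psi$ by at least $1$, while rules 2 and 3 raise it by at most $200$.

It remains to bound $\Psi$ from below. Convexity and smoothness at $z_0$ give $\langle g_0,x-s_0\rangle\le h(x)+LD^2/2$. By (B.4), $h(x)\le\tau(200r^2+\zeta_+)$. Hence $\omega(x)\le2000r^5(1+\zeta_+)$. By Lemma 3.3, the initial value of $\Psi$ exceeds its current value by at most

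$$\log(4000\,\nu^{3/2}r^5)+\log(1+\zeta_+)-\zeta\le\log(4000\,\nu^{3/2}r^5)+200.$$

So rule 4 is used $O(\log2\nu r)$ times. The initialization adds $O(\log(2+\Gamma))$ rounds. ∎

## C Analysis of PF-BaCG

The initial gap satisfies $w\le LD^2$, because $v$ minimizes $\langle\nabla f(x_0),\cdot\rangle$. Distinct vertices are at distance at least $\delta$. So, whenever the loop is entered,

$$\max\{w,\epsilon,m\delta^2\}\le H\le LD^2,\qquad D/M\le\hat D\le D.$$

### C.1 Proof of Lemma 3.5

Let $M\ge M^*$. Then $LD^2\le MH/16$.

We first show that an attempt $\mathrm{Attempt}(\mathcal C,t)$ made by the algorithm succeeds whenever

$$\min_{\mathcal C}f-f^*<t^2/(16LD^2).\tag{C.1}$$

We have $D_{\mathcal C}\le2M^4wD/H$ and $t\ge w/M^9$. So the tolerance $\epsilon'=t^2/(MH)$ satisfies $LD_{\mathcal C}^2/\epsilon'\le M^{28}$. Also

$$\Gamma\le\log\big(1+M^{19}(G/\epsilon)^2\big)\le22M,$$

since $\Lambda\le M$. By Theorem 3.4, Solve stops within its budget. As $\epsilon'\le t^2/(16LD^2)$, Lemma 2.2 applies to its output. Clean moves weight at most $t/(2LD^2)\le\gamma$, so the attempt succeeds.

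Suppose $M\ge16LD^2/\epsilon$. Then $\gamma\ge1$, so $\mathcal P_\gamma(\lambda)=\mathcal X$ and the outer attempt succeeds. Since $w/M^9\le\epsilon$, its result is accepted.

Otherwise $M\ge16\kappa D^2/\delta^2$, so $1/(m\delta^2)\le M/H$. Lemma 2.1(a) gives $x^*\in\mathcal P_\gamma(\lambda)$, and again the outer attempt succeeds.

Suppose that its result $\lambda^+$ is redundant, with witness $\lambda'$. Put $x^+=x(\lambda^+)$ and $x'=x(\lambda')$. The vector $\lambda'$ is supported on $\operatorname{supp}\lambda^+$, and $\operatorname{tv}(\lambda',\lambda^+)\le(M^3+2)\gamma$. Using Lemma 2.1(a) and (3.2),

$$\begin{aligned}f(x')-f^*&\le f(x^+)-f^*+(M^3+2)\gamma\,w(\lambda^+)+\tfrac L2\|x'-x^+\|^2\\&\le\Big(M^{-17}+2M^{-5}+\frac{M^{-3}}{32}\Big)\frac{w^2}H<\frac{w^2}{M^3H}\le\frac{(w/M)^2}{16LD^2}.\end{aligned}$$

But $x'\in\mathcal Q_{M^3\gamma}(\lambda)$. So (C.1) held for the inner attempt, and the outer attempt would not have been run. ∎

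In particular, $M\le\max\{100n,(M^*)^2\}$ throughout, and the algorithm terminates.

### C.2 Proof of Lemma 3.6

A *phase* is a maximal run of stages with the same $M$. Each phase has at most one stage that ends in step 3. Number the other stages $j=1,\dots,J$. Let $\lambda^j$, $w_j$, $M_j$, $\gamma_j$ be the values at the start of stage $j$, and let $\lambda^{J+1}$, $w_{J+1}$ be the final values.

Let $\lambda^{J+2}$ be the representation of $x^*$ that Lemma 2.1(a) gives for $\lambda^{J+1}$. Put

$$\Sigma_j=\sum_{l=j+1}^{J+1}\operatorname{tv}(\lambda^l,\lambda^{l+1}),\qquad\bar M=\max\{M_J^2,\kappa D^2/\delta^2\}.$$

Call stage $j$ *outer* if its update was made in step 2. Call an outer stage $j<J$ *settled* if $\Sigma_j\le\gamma_j/M_j^5$. We count unsettled and settled stages separately.

*Unsettled stages.* Every stage $j$ moves weight at most $2M_j^3\gamma_j$, and an outer stage moves at most $2\gamma_j$. So a phase with parameter $M$ moves at most $4M^4w/H$ in total from any moment at which the bound equals $w$.

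Let $W_M$ be the value of $w$ when the phase with parameter $M$ starts. Treat the passage to $\lambda^{J+2}$ as a last phase, with parameter $\bar M$ and $W_{\bar M}=w_{J+1}$. It obeys the same bound.

For an outer stage $j$, the rest of its own phase contributes at most $4\gamma_j/M_j^6\le\gamma_j/(2M_j^5)$ to $\Sigma_j$. So if $j<J$ is unsettled, then

$$\sum_{M>M_j}4M^4W_M>\frac{w_j}{2M_j^4}.$$

The later parameters satisfy $\sum1/M\le1$ and $M\ge M_j^2$. Hence some later phase has $w_j\le8M^7W_M\le M^8W_M$.

Each stage $j$ divides $w$ by at least $M_j$. So the stages that precede the phase with parameter $M$ and have $w_j\le M^8W_M$ satisfy $\sum\log M_j\le8\log M$. Summing over phases, the unsettled stages contribute $O(\log\bar M)$.

*Settled stages.* Fix a phase with parameter $M$. We claim that, apart from its first outer stage, it has at most $7d^*$ settled stages. Suppose instead that $I$ is a set of $K=7d^*+1\le M$ such stages. For $i<j$ in $I$ we have $\gamma_j/\gamma_i\le M^{-9}$. Since $w\le H$ and $I$ omits the first outer stage, also $\gamma_j\le M^{-8}$ for all $j\in I$.

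For $j\in I$, define coordinatewise

$$\sigma_j=(\lambda^{j+1}-\lambda^j)_+,\qquad\tilde\sigma_j=\min\{\sigma_j,\lambda^{j+1},\lambda^{j+2},\dots,\lambda^{J+2}\}.$$

Thus $\tilde\sigma_j$ is the part of the new weight that is never removed. We have $\|\sigma_j\|_1\le2\gamma_j$ and $\|\sigma_j-\tilde\sigma_j\|_1\le\Sigma_j$.

Write $\pi(\sigma)=\sum_v\sigma_v(v-x^*)$, and put $q_j=\pi(\tilde\sigma_j)/\gamma_j$. Then $\|q_j\|\le2D$. Since $\tilde\sigma_j\le\lambda^{J+2}$, it is supported on vertices of $\mathcal F(x^*)$. So all $q_j$ lie in one linear space of dimension $d^*$.

We show that for $j\in I$ and any coefficients $|\beta_i|\le M$,

$$R:=\Big\|q_j-\sum_{i\in I,\ i<j}\beta_iq_i\Big\|\ge\frac D{4M^4}.\tag{C.2}$$

Define

$$\varrho=\min\{\lambda^j,\lambda^{j+1}\}+\sum_{i\in I,\ i<j}\beta_i\frac{\gamma_j}{\gamma_i}\tilde\sigma_i.$$

Each $\tilde\sigma_i$ in this sum is at most $\min\{\lambda^j,\lambda^{j+1}\}$, and $\sum_i|\beta_i|\gamma_j/\gamma_i\le1$. So $\varrho$ is nonnegative and supported on $\operatorname{supp}\lambda^j\cap\operatorname{supp}\lambda^{j+1}$.

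Moreover $\|\varrho-\lambda^j\|_1\le3M^2\gamma_j\le\frac12$. Hence $\lambda'=\varrho/\|\varrho\|_1$ satisfies $\operatorname{tv}(\lambda^j,\lambda')\le M^3\gamma_j$.

Since $\min\{\lambda^j,\lambda^{j+1}\}=\lambda^{j+1}-\sigma_j$, we have

$$\pi(\varrho)=\big(x(\lambda^{j+1})-x^*\big)-\pi(\sigma_j-\tilde\sigma_j)-\gamma_j\Big(q_j-\sum_i\beta_iq_i\Big).$$

The first two terms each have norm at most $\Sigma_jD$, and $\|x(\lambda')-x^*\|\le2\|\pi(\varrho)\|$. Therefore

$$\|x(\lambda')-x(\lambda^{j+1})\|\le5\Sigma_jD+2\gamma_jR\le\gamma_j\big(5D/M^5+2R\big).$$

The result of stage $j$ was not redundant, so the left side exceeds $\gamma_j\hat D/M^3\ge\gamma_jD/M^4$. This proves (C.2).

Now consider the $(M+1)^K$ sums $\sum_{i\in I}k_iq_i$ with $k_i\in\{0,\dots,M\}$. They lie in a $d^*$-dimensional ball of radius $2M^2D$. Any two are at least $D/(4M^4)$ apart: apply (C.2) at the last index where their coefficients differ. Comparing volumes gives

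$$(M+1)^K\le(1+16M^6)^{d^*}\le(M+1)^{7d^*}.$$

This contradicts $K=7d^*+1$ and proves the claim.

The sum of $\log M$ over all phases is $O(\log\bar M)$. So the settled stages, the stages ending in step 3, and stage $J$ together contribute $O((d^*+1)\log\bar M)$. Finally, $\log\bar M=O(\log(2n\Lambda\kappa D/\delta))$ by Lemma 3.5. ∎

### C.3 Proof of Theorem 3.7

The inequality $w(\lambda)\le w$ is checked at every update, so the output is correct. The initialization makes $O(1)$ FOO calls and $O(n)$ LMO calls.

By Lemma 3.5, $\log M=O(\Lambda)$ throughout. Each stage either divides $w$ by at least $M$ or squares $M$, and initially $w\le LD^2$. So the sum of $\log M$ over all stages is $O(\Lambda)$.

By its budget and Theorem 3.4, each attempt makes $O(\sqrt\kappa\log M)$ FOO calls. This gives the FOO bound.

An inner attempt makes at most two LMO calls, and an outer attempt makes $O((n+\sqrt\kappa)\log M)$. The number of LMO calls is therefore $O((n+\sqrt\kappa)\Lambda)$. By Lemma 3.6, it is also

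$$O\big(\Lambda+B\log(2n\Lambda\kappa D/\delta)\big),\qquad B=(n+\sqrt\kappa)(d^*+1).$$

We have $B\log\Lambda\le B\log B+\Lambda$. By Lemma 2.1(b), $\log n$ and $\log B$ are $O(\log(2\kappa D/\delta))$. This gives the LMO bound.

For the total, if $\kappa\ge n^2$, then $(n+\sqrt\kappa)\Lambda\le2\sqrt\kappa\,\Lambda$. If $\kappa<n^2$, then $n+\sqrt\kappa<2n$, and $\log\kappa=O(\log(2D/\delta))$ by Lemma 2.1(b). ∎

## D Proof of Theorem 4.1

Split $\mathbb R^n$ into $n/2$ coordinate planes. Each plane has a depth, a basis $(a,b)$, and a list of points. Initially the depth is $0$, the basis is the standard one, and the list is $\{a,b,a+b\}$. The starting point $x_0$ is any listed point.

A plane of depth less than $q$ has two *children*,

$$a'=(a-2b)/9,\qquad b'=(b-2a)/9.$$

*Revealing* $a'$ adds it to the list, changes the basis to $(a',b/9)$, and increases the depth by one. Revealing $b'$ is symmetric. Since $a=9a'+18(b/9)$, two invariants hold:

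- Every listed point equals $\alpha a+\beta b$ with $\alpha,\beta\ge0$ and $\alpha+\beta\ge1$.
- The list contains $ta$ and $t'b$ for some $t,t'\ge1$.

*The oracle.* Let $\mathcal K$ be the convex hull of all lists and all children. The oracle returns a minimizer over $\mathcal K$, breaking ties lexicographically. If the answer is a child, that child is revealed.

In a plane of depth less than $q$, we have $\frac13a'+\frac23b'=-a/9$, and symmetrically for $b$. With the second invariant, this shows that $\mathcal K$ contains $\operatorname{co}\{\pm a/9,\pm b/9\}$. After $a'$ is revealed, the new children are $(a-4b)/81$ and $(5b-2a)/81$, and both lie in this set. So $\mathcal K$ can only shrink, and it contains $0$ as long as some plane has depth less than $q$.

Run the algorithm until it stops or has made $nq/2-1$ LMO calls. Each call increases at most one depth, so some plane still has depth less than $q$. Let $\mathcal X'$ be the convex hull of the lists, and let $\mathcal X=\operatorname{co}(\mathcal X'\cup\{0\})$. Both polytopes contain every answer and are contained in every earlier $\mathcal K$. So all answers are valid vertex answers for both.

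Let $\ell$ be the linear functional equal to $1$ on all final basis vectors. Then $\ell\ge1$ on $\mathcal X'$, and the coefficients of $\ell$ lie in $[1,27^q]$. Hence $0$ is a vertex of $\mathcal X$, and $f\ge27^{-2q}/(2n)>\epsilon$ on $\mathcal X'$.

No point is both feasible for $\mathcal X'$ and $\epsilon$-optimal for $\mathcal X$. Provided that both polytopes belong to the stated class, the algorithm therefore cannot have stopped. It makes at least $nq/2$ calls on $\mathcal X$, for which $d^*=0$.

*The facial distance.* Put $B=9^q$. Both polytopes are full-dimensional. Each vertex lies in one of the planes and has coordinates in $B^{-1}\mathbb Z\cap[-1,1]$. In particular, $D\le3$.

Let $\mathcal F$ be a nonempty proper face of either polytope, exposed by an inequality $\langle y,z\rangle\ge\sigma$. After scaling, $\sigma\in\{-1,0,1\}$. For each plane $i$, maximize $\eta\le1$ over $(y_i,\eta)\in\mathbb R^3$ subject to the following constraints on the vertices $z$ in that plane:

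$$\langle y_i,z\rangle=\sigma\quad(z\in\mathcal F),\qquad\langle y_i,z\rangle\ge\sigma+\eta\quad(z\notin\mathcal F).$$

The optimum is positive. It is attained at a basic solution, because these vertices span the plane. After multiplication by $B$, the data are integers of absolute value at most $B$. Cramer's rule gives $\eta\ge1/(6B^3)$ and $\|y_i\|_\infty\le6B^3$.

Concatenating the vectors $y_i$ gives $\operatorname{dist}(\mathcal F,\operatorname{co}(V\setminus\mathcal F))\ge1/(36B^6\sqrt n)$. Thus $D/\delta\le108\sqrt n\,9^{6q}$ for both polytopes. ∎
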